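# A polytope related to antichains, flows, sums of simplices, and order cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a graph $G$ on $\{1,\dots,n\}$, let $\Pi_G(x)$ be the polytope of all $y\ge 0$ whose sum over each clique $C$ is at most $x_1+\cdots+x_{\max C}$. The complete graph gives the Pitman–Stanley polytope. We extend its volume formula to the incomparability graph of any naturally labeled poset, each coefficient becoming a number of lattice points. The underlying lattice point identity holds for no other graph. The formula is a case of a theorem on coordinate projections of flow polytopes, which contains both Postnikov's formulae for sums of simplices and the Lidskii formulae of Baldoni and Vergne. We also classify the sections of order cones that satisfy the analogous identity, within a natural family, and give a volume formula for every polytope combinatorially equivalent to a product of simplices.

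## 1. Introduction

Let $G$ be a graph on $[n]=\{1,\dots,n\}$, let $x\in\mathbb R^n_{\ge0}$, and put $u_j:=x_1+\cdots+x_j$. Writing $y(C):=\sum_{j\in C}y_j$, we study the polytope
$$\Pi_G(x):=\{y\in\mathbb R^n_{\ge 0}:\ y(C)\le u_{\max C}\text{ for every nonempty clique } C \text{ of } G\}.$$
For a vector $k$ with entries in $\mathbb N=\{0,1,\dots\}$ we abbreviate
$$|k|=\sum k_i,\qquad \frac{x^k}{k!}=\prod\frac{x_i^{k_i}}{k_i!},\qquad \binom xk=\prod\binom{x_i}{k_i},\qquad \left(\!\!\binom xk\!\!\right)=\prod\binom{x_i+k_i-1}{k_i}.$$

When $G$ is complete, $\Pi_G(x)$ is the polytope $\Pi_n(x)$ of Pitman and Stanley, whose main theorem [16, Theorem 1] is
$$\operatorname{Vol}\Pi_n(x)=\sum_{k\in K_n}\frac{x^k}{k!},\qquad K_n:=\{k\in\mathbb N^n: |k|=n,\ k_1+\cdots+k_j\ge j\text{ for all }j\}. \tag{1}$$
If we delete the edge $12$ from the complete graph on $[3]$, the same five terms appear with multiplicities $1,1,2,2,2$:
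$$\operatorname{Vol}\Pi_G(x)=x_1x_2x_3+\frac{x_1x_2^2}{2}+2\,\frac{x_1^2x_2}{2}+2\,\frac{x_1^2x_3}{2}+2\,\frac{x_1^3}{6}. \tag{2}$$

To explain these multiplicities, we move the bounding hyperplanes by fixed integers $r_C$. A *displacement* of $\Pi_G$ is a family of sets
$$Y(x)=\{b\in\mathbb N^n:\ b(C)+r_C\le u_{\max C}\text{ for every nonempty clique }C\},\qquad x\in\mathbb N^n.$$
Call a family of finite sets *binomial* if there are constants $c_k$ such that
$$\#Y(x)=\sum_{|k|=n}c_k\binom xk\qquad\text{for all }x\in\mathbb N^n. \tag{3}$$
Putting $x=k$ shows that $c_k=\#Y(k)$. For a displacement, replacing $x$ by $tx$ and letting $t\to\infty$ then gives
$$\operatorname{Vol}\Pi_G(x)=\sum_{|k|=n}\#Y(k)\,\frac{x^k}{k!}. \tag{4}$$
For the complete graph and $r_C=|C|$, formula (4) is (1), while (3) is equivalent by Ehrhart reciprocity to the lattice point formula of [16, §4].

Our first theorem determines all graphs for which this happens. A partial order $\prec$ on $[n]$ is *naturally labeled* if $i\prec j$ implies $i<j$. The order ideal generated by $A$ is denoted ${\downarrow}A$.

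**Theorem 1.** (a) *Let $G$ be the incomparability graph of a naturally labeled poset $P$ on $[n]$. Then the displacement*
$$Y_P(x):=\{b\in\mathbb N^n:\ b(A)+|{\downarrow}A|\le u_{\max A}\text{ for every nonempty antichain }A\}$$
*is binomial, and*
$$\operatorname{Vol}\Pi_G(x)=\sum_{k\in K_n}\#Y_P(k)\,\frac{x^k}{k!}. \tag{5}$$

(b) *Conversely, let $G$ be any graph on $[n]$ such that $\Pi_G$ has a binomial displacement $Y$. Then $G$ is the incomparability graph of a naturally labeled poset $P$, and $Y=Y_P$.*

Formula (1) has two well known extensions. Postnikov [17, Theorems 9.3 and 11.3] treated Minkowski sums of coordinate simplices. Baldoni and Vergne [2, Theorem 38], extending work of Lidskii, treated flow polytopes; see [10, 12] for geometric proofs. We obtain (5) from a theorem which has these two results as its extreme cases. For developments in other directions, see [7] on type B and [1, 9] on positivity of Ehrhart polynomials.

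A *network* consists of:

- a finite totally ordered set $I$ of *junctions* and a finite set $J$ of *roads*;
- nonempty sets $S_i\subseteq J$ for $i\in I$, with union $J$;
- a map $h:J\to I\cup\{\infty\}$ such that $h(j)>i$ whenever $j\in S_i$.

A car at junction $i$ may enter any road $j\in S_i$, which takes it to $h(j)$. The roads it uses before reaching $\infty$ form a *route* from $i$. Let $\tau_i\subset\mathbb R^J$ be the convex hull of the indicator vectors of the routes from $i$, and define the *route polytope*
$$\Pi(x):=\sum_{i\in I}x_i\tau_i,\qquad x\in\mathbb R^I_{\ge0}.$$

Let $B$ be the bipartite graph with edges $ij$ for $j\in S_i$, and let $d$ be $|J|$ minus the number of components of $B$. Write $S(U):=\bigcup_{i\in U}S_i$. Call $(a,b)\in\mathbb N^I\times\mathbb N^J$ *admissible* if
$$a(U)\le b(S(U))+|S(U)|-1 \tag{6}$$
for every nonempty set $U$ of junctions in one component of $B$, with equality when $U$ contains all the junctions of that component. For $y\in\mathbb R^J$ let $\hat y_i:=y(h^{-1}(i))$, and for $x\in\mathbb N^I$ set
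$$c(x):=\#\{b\in\mathbb N^J:\ (x+\hat b,\,b)\text{ is admissible}\}.$$

A *hub* is a junction $i$ such that $S_i$ contains every road of its component. We may always adjoin a hub as a new least junction with $x_i=0$. This changes neither $\Pi(x)$ nor $c(x)$, since the new inequalities (6) follow from the equality for the component.

Below, $N$ counts integer points, and Vol is $d$-dimensional volume, normalized so that the lattice parallel to $\Pi(\mathbf 1)$ has covolume $1$.

**Theorem 2.** *For every network the following hold.*

(a) *For real and integer $x\ge0$ respectively,*
$$\operatorname{Vol}\Pi(x)=\sum_{|k|=d}c(k)\frac{x^k}{k!},\qquad c(x)=\sum_{|k|=d}c(k)\binom xk .$$

(b) *Let $\varepsilon$ be the indicator vector of a set consisting of one hub in each component. Then for $x\in\mathbb N^I$,*
$$N(\Pi(x))=\sum_{|k|=d}c(k)\prod_{i\in I}\left(\!\!\binom{x_i+\varepsilon_i-|h^{-1}(i)|}{k_i}\!\!\right).$$

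(c) *If $\dim\Pi(x)=d$, then $\Pi(x)$ has a subdivision into products of simplices. For each $k$ with $|k|=d$ and $x^k\neq0$, exactly $c(k)$ chambers are lattice equivalent to $\prod_i x_i\Delta_{k_i}$, where $\Delta_m$ is the unimodular $m$-simplex.*

If $h\equiv\infty$, then $\tau_i$ is a coordinate simplex, $c(k)\in\{0,1\}$ for $|k|=d$, and we recover Postnikov's formulae. If the $S_i$ are disjoint, then the roads are the edges of an acyclic digraph, $c(k)$ is a value of its Kostant partition function, and we recover the formulae of Baldoni and Vergne.

More generally, take a flow polytope with one sink and nonnegative supplies, and project it to any subset of the edge coordinates. The image is a route polytope. To see this, add an edge leaving the sink, take it and the retained edges as roads, and let $S_i$ consist of the roads reachable from $i$ along forgotten edges.

Section 2 contains two lemmas, and Section 3 proves Theorem 2. The two parts of Theorem 1 are proved in Sections 4 and 5. Section 6 gives the analogue of Theorem 1 for sections of order cones, where the answer is the class of posets of dimension at most two. Section 7 extends the volume formula to all polytopes with the face structure of $\Pi_n(x)$.

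## 2. Flows and spanning trees

Let $H$ be an acyclic digraph on $V\cup\{\infty\}$ whose only sink is $\infty$. Let $\mathrm{out},\mathrm{in}\in\mathbb N^V$ be its vectors of outdegrees and indegrees, and put $d_H=|\mathrm{out}-\mathbf 1|$. Let $\kappa_H(a)$ be the number of nonnegative integer flows with net outflow $a_v$ at each $v\in V$, and write $c_H(x):=\kappa_H(x-\mathrm{out}+\mathbf 1)$.

**Lemma 3.** *For all $x,a\in\mathbb N^V$,*
$$c_H(x)=\sum_{|k|=d_H}c_H(k)\binom xk, \tag{7}$$
$$\kappa_H(a)=\sum_{|k|=d_H}c_H(k)\left(\!\!\binom{a-\mathrm{in}+\mathbf 1}{k}\!\!\right). \tag{8}$$

**Proof.** These are the Lidskii formulae [2, Theorem 38], [12, Theorem 1.1], except that [12] states (7) only for $x\ge\mathrm{out}-\mathbf 1$. We check the full range by residues, in the manner of [2].

Choose radii $R_v\ge2$ that decrease strictly along edges within $V$, and put $w_\infty=1$. Expanding geometric series gives
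$$c_H(x)=\oint_{|w_v|=R_v} w^x\prod_{v\to v'}\frac1{w_v-w_{v'}}\ \prod_{v\in V}\frac{dw_v}{2\pi i}.$$
Slide all the circles simultaneously one unit to the right. Since $x\ge0$, no pole is crossed. Now put $w_v=1+z_v$ and $z_\infty=0$, and expand $w^x=\sum_k\binom xk z^k$.

The integral multiplying $\binom xk$ counts the flows with net outflow $k-\mathrm{out}+\mathbf 1$ that vanish on the edges into $\infty$. The total flow into $\infty$ is $|k|-d_H$. So this integral is $c_H(k)$ if $|k|=d_H$, and $0$ otherwise. $\square$

Now return to the bipartite graph $B$. Let $\Gamma\subset\mathbb R^I\times\mathbb R^J$ be the cone generated by the vectors $e_i+e_j$ for the edges $ij$. Put $S^*(W):=\{i:S_i\cap W\ne\emptyset\}$. By the supply–demand form of Hall's theorem, a nonnegative vector $(a,b)$ lies in $\Gamma$ if and only if $a(I)=b(J)$ and one of the following equivalent conditions holds:
$$a(U)\le b(S(U))\ \text{ for all }U\subseteq I;\qquad b(W)\le a(S^*(W))\ \text{ for all }W\subseteq J. \tag{9}$$

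Triangulate the cone of each component of $B$ using its generators, and take the product of these triangulations. The maximal cones $\Gamma_T$ are indexed by a set $\mathcal T$ of forests, each consisting of a spanning tree of every component. The next lemma is a version of results of Postnikov [17, §§12, 14] on the degree vectors of such trees.

**Lemma 4.** *Let $(a,b)\in\mathbb N^I\times\mathbb N^J$. The number of pairs $(T,g)$ with $T\in\mathcal T$, $g\in\mathbb N^T$ and*
$$\sum_j g_{ij}=a_i-\deg_T(i)+1\quad(i\in I),\qquad \sum_i g_{ij}=b_j\quad(j\in J) \tag{10}$$
*is $1$ if $(a,b)$ is admissible, and $0$ otherwise. The same holds with the roles of $I$ and $J$ exchanged.*

**Proof.** We may assume that $B$ is connected. Let $m=|I|$ and $q=(a+\frac1m\mathbf 1,\ b+\mathbf 1)$. Since $0<|U|/m\le1$ for nonempty $U$, condition (9) shows that $(a,b)$ is admissible if and only if $q\in\Gamma$.

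For an edge $ij$ of a tree $T$, let $\theta_{ij}\in(0,1]$ be the proportion of $I$ lying in the component of $T-ij$ that contains $i$. Then
$$\sum_i\theta_{ij}=1,\qquad \sum_j\theta_{ij}=\deg_T(i)-1+\frac1m .$$
Hence (10) is equivalent to $q=\sum_{ij\in T}(g_{ij}+\theta_{ij})(e_i+e_j)$. In particular, a pair $(T,g)$ can exist only if $q\in\Gamma_T$.

Conversely, suppose that $q\in\Gamma_T$, and write its coefficients as $g+\theta$. Then $g$ solves (10) on a tree, so it is integral. A coefficient could therefore vanish only if $\theta_{ij}=1$. But then $j$ is a leaf, and the coefficient is $b_j+1$. So all the coefficients are positive, which gives $g\ge0$. It also shows that $q$ is interior to $\Gamma_T$, so $T$ and $g$ are unique.

The argument applies to any bipartite graph without isolated vertices, which gives the last assertion. $\square$

## 3. Route polytopes

Given a network, let $H$ be the acyclic digraph on $I\cup J\cup\{\infty\}$ with edges $i\to j$ for $j\in S_i$ and $j\to h(j)$ for $j\in J$. We extend vectors indexed by $I$ by zero on $J$. A flow on $H$ with net outflow $x\geq0$ decomposes into routes, so
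$$y\in\Pi(x)\iff(x+\hat y,\ y)\in\Gamma. \tag{11}$$
For $T\in\mathcal T$, form $H_T$ by deleting the edges $i\to j$ with $ij\notin T$. Its only sink is $\infty$, and $d_{H_T}=|T|-|I|=d$.

**Proof of Theorem 2(a) and (b).** Consider a flow on $H_T$ with values $g_{ij}$ on $i\to j$ and $b_j$ on $j\to h(j)$. It has net outflow $x-\mathrm{out}+\mathbf 1$ exactly when (10) holds with $a=x+\hat b$. By Lemma 4,
$$c(x)=\sum_{T\in\mathcal T}c_{H_T}(x).$$
Apply (7) to each term. Since $x$ vanishes on $J$, only vectors $k$ supported on $I$ contribute. This gives the second formula of (a). As $c(x)>0$ for large $x$, the numbers $c(k)$ with $|k|=d$ are not all zero.

Next let $x$ be a positive integer vector on $I$. Count the integer flows on $H_T$ with net outflow $x_i+\varepsilon_i-1$ at $i\in I$ and $\deg_T(j)-1$ at $j\in J$, and sum over $T$. In (8) the factor belonging to a road $j$ is $\left(\!\binom0{k_j}\!\right)$, which vanishes unless $k_j=0$. So the total is the right side of (b).

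On the other hand, such a flow has values $g_{ij}$ and $y_j$ satisfying
$$\sum_i g_{ij}=y_j-\deg_T(j)+1,\qquad \sum_j g_{ij}=x_i+\hat y_i+\varepsilon_i-1 .$$
Use Lemma 4 with $I$ and $J$ exchanged. A vector $y\in\mathbb N^J$ occurs at most once. It occurs if and only if
$$y(W)\le (x+\hat y+\varepsilon)(S^*(W))-1$$
for every nonempty set $W$ of roads in one component, with equality for the whole component. Since $\varepsilon(S^*(W))=1$, conditions (9) and (11) identify these vectors with the integer points of $\Pi(x)$.

This proves (b) for positive $x$. The left side of (b) is a polynomial on $\mathbb N^I$ by McMullen [11], so (b) holds for all $x\in\mathbb N^I$. The polynomial has degree $d$, and its terms of degree $d$ give the first formula of (a). Networks without hubs are covered by adjoining hubs with $x_i=0$. $\square$

**Proof of Theorem 2(c).** We use the Cayley trick [8] and pulling triangulations [18]. By (11), the convex hull of the sets $\{e_i\}\times\tau_i$ is
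$$Q=\{(x,y):\ x\ge0,\ |x|=1,\ (x+\hat y,y)\in\Gamma\}.$$
Replacing $\Gamma$ by $\Gamma_T$ gives polytopes $Q_T$ which subdivide $Q$.

The points of $Q_T$ correspond to flows on $H_T$ of total supply $1$, and its vertices correspond to routes. Within its affine span, $Q_T$ is defined by $x_i\ge0$ and $g_{ij}\ge0$. These are integer linear functions of $(x,y)$ taking only the values $0$ and $1$ at vertices. Hence in every face of $Q_T$, each vertex has lattice distance $1$ from each facet not containing it. By induction on dimension, pulling the vertices in a fixed order refines the $Q_T$ to a unimodular triangulation of $Q$.

Say that a maximal simplex has type $k$ if it has $k_i+1$ vertices over $e_i$. Its slice over $x/|x|$, dilated by $|x|$, is lattice equivalent to $\prod x_i\Delta_{k_i}$ and has volume $x^k/k!$. For positive $x$ these slices are the chambers of a subdivision of $\Pi(x)$. Comparison with (a) shows that there are $c(k)$ simplices of type $k$. If some $x_i$ vanish, the slices still cover $\Pi(x)$ and their volumes still sum to $\operatorname{Vol}\Pi(x)$, so the $d$-dimensional ones remain distinct. $\square$

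## 4. $\Pi_G(x)$ as a route polytope

**Proof of Theorem 1(a).** Take junctions $1<\cdots<n<1'<\cdots<n'$ and roads $0,1,\dots,n$, with
$$S_i=\{0,i,i+1,\dots,n\},\qquad S_{j'}=\{0\}\cup\{l:l\succ j\},\qquad h(j)=j',\qquad h(0)=\infty .$$
A route from $i$ is a possibly empty chain of $P$ inside $\{i,\dots,n\}$, followed by road $0$. The graph $B$ is connected, so $d=n$. Put $x_{j'}=0$ for all $j$.

If $\emptyset\neq W\subseteq[n]$ has $A$ as its set of maximal elements, then
$$S^*(W)=[\max A]\cup\{j':j\in{\downarrow}A\setminus A\}.$$
If $0\in W$, then $S^*(W)=I$. Thus only the sets $W={\downarrow}A$ matter in the second form of (9). Condition (11) becomes $y\geq 0$, $y_0=u_n$ and
$$y({\downarrow}A)\le u_{\max A}+y({\downarrow}A\setminus A),$$
that is, $y(A)\le u_{\max A}$. Dropping the constant coordinate $y_0$ identifies $\Pi(x)$ with $\Pi_G(x)$.

Since every $S_i$ and $S_{j'}$ contains $0$, the pair $(x+\hat b,b)$ is admissible exactly when $(x+\hat b,\ b+\mathbf 1-e_0)\in\Gamma$. By the same calculation, this says that $b_0=u_n-n$ and $b(A)+|{\downarrow}A|\le u_{\max A}$ for all $A$. The requirement $b_0\geq0$ follows from the case ${\downarrow}A=[n]$. So $c(x)=\#Y_P(x)$, and $Y_P$ is binomial by Theorem 2(a).

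Finally, $|{\downarrow}A|\le\max A$, with equality when ${\downarrow}A=[j]$ for some $j$. Hence for $|k|=n$ the set $Y_P(k)$ is nonempty exactly when $k\in K_n$, and (4) becomes (5). $\square$

For instance, let $n=3$ and let $1\prec2$ be the only relation. For $k\in K_3$ the set $Y_P(k)$ is given by $b_2=b_3=0$ and $b_1\le\min(k_1-1,1)$, in agreement with (2).

Taking $x=(1,0,\dots,0)$ gives the volume of the stable set polytope of any incomparability graph.

**Corollary 5.** *For a poset $P$ with $n$ elements, the convex hull of the indicator vectors of its chains has volume*
$$\frac1{n!}\,\#\{b\in\mathbb N^P:\ b(A)\le n-|{\downarrow}A|\ \text{ for every antichain }A\}.$$

**Note.** This polytope is the antiblocker of Stanley's chain polytope [19]. Its volume follows from [19] when $P$ has dimension two, and from [17, §12] when $P$ has no three-element chain. We have not found the general formula in the literature.

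## 5. Graphs with a binomial displacement

The converse rests on what (3) says about the last coordinate. Write $x'=(x_1,\dots,x_{n-1})$.

**Lemma 6.** *Let $Y'(x')$ be finite subsets of $\mathbb Z^{n-1}$, and let $\phi:\mathbb Z^{n-1}\to\mathbb Z$. Suppose that*
$$\sum_{b\in Y'(x')}\max(u_n+1-\phi(b),\,0)=\sum_{|k|=n}c_k\binom xk\qquad\text{for all }x\in\mathbb N^n .$$
*Then $Y'$ is binomial, and $\phi(b)\le u_{n-1}+1$ for all $b\in Y'(x')$.*

**Proof.** Fix $x'$. The right side is a polynomial in $x_n$. It equals $\sum_b(u_n+1-\phi(b))$ for large $x_n$, hence for all $x_n$. Comparison with the left side at $x_n=0$ shows that no term $u_{n-1}+1-\phi(b)$ is negative. Subtracting the value at $x_n=0$ from the value at $x_n=1$ gives $\#Y'(x')=\sum_{k_n=1}c_k\binom{x'}{k'}$. $\square$

**Proof of Theorem 1(b).** We use induction on $n$. For $n=1$, the identity $\max(x_1-r+1,0)=cx_1$ forces $r=1$. Now let $n\ge2$.

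*Deleting $n$.* Define $Y'$ by the inequalities for the cliques not containing $n$, and let
$$\phi(b)=\max_{C\ni n}\big(b(C\setminus\{n\})+r_C\big).$$
By Lemma 6 and induction, $G-n$ is the incomparability graph of a naturally labeled poset $P'$, and $Y'=Y_{P'}$. Without changing $Y$, we may assume that $r_C=|{\downarrow}C|$ whenever $n\notin C$.

For an antichain $A$ of $P'$, let $A^+$ be the set of elements of $P'$ strictly above some element of $A$. Assign each element of $A^+$ to an element of $A$ below it. Let $b_a$ be the number assigned to $a$, with $b=0$ off $A$. Every antichain $A'$ satisfies $b(A')\le|A'^+|\le n-1-|{\downarrow}A'|$, so $b\in Y_{P'}(n-1,0,\dots,0)$. Lemma 6 gives $\phi(b)\le n$, and therefore
$$r_{A\cup\{n\}}\le n-|A^+|\qquad\text{whenever }A\cup\{n\}\text{ is a clique.} \tag{12}$$

*Deleting $1$.* Since $r_{\{1\}}=1$, we have $c_k=\#Y(k)=0$ when $k_1=0$. When $x_1=1$ we must have $b_1=0$, and the remaining inequalities define a displacement for $G-1$. By (3) it is binomial. So $G-1$ is also the incomparability graph of a naturally labeled poset.

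Declare $i\prec j$ when $i<j$ and $ij$ is not an edge. By the two deletions, this relation is transitive unless
$$1n\text{ is an edge, and }1\prec j\prec n\text{ for some }j. \tag{13}$$
If (13) holds, add the relation $1\prec n$. In either case we obtain a poset $P$ which restricts to $P'$.

Suppose that $A\cup\{n\}$ is an antichain of $P$, where $A\subseteq[n-1]$. Then $[n]\setminus A^+$ is an ideal whose maximal elements include $A\cup\{n\}$. Hence
$$b(A\cup\{n\})+n-|A^+|\le u_n\qquad\text{for all }b\in Y_P(x). \tag{14}$$
By (12) and (14), the points of $Y_P(x)$ satisfy every inequality of $Y(x)$ that is indexed by an antichain of $P$.

If (13) fails, these are all the inequalities, so $Y(x)\supseteq Y_P(x)$. Both families are binomial displacements of $\Pi_G$, so they have the same cardinalities by (3) and (4). Thus $Y=Y_P$.

*Excluding (13).* Suppose that (13) holds, and fix such a $j$. Let $L$ be the set of elements incomparable with both $1$ and $n$. Let $E$ be the set of elements of $P'$ strictly above $1$ but above no element of $L$. Note that $j\in E$.

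The remaining cliques are the sets $C=A\cup\{1,n\}$, where $A$ is a possibly empty antichain in $L$. The set $(A\cup\{1\})^+$ contains the disjoint sets $A^+$ and $E$, so (12) gives $r_C\le n-|A^+|-|E|$.

If $k_1\le|E|+1$, then each $b\in Y_P(k)$ has $b_1\le|E|$. By (14) it satisfies the inequality for $C$ as well. Thus $\#Y(k)\ge\#Y_P(k)$ for these $k$. Let $G_0$ be $G$ without the edge $1n$, which is the incomparability graph of $P$. Take $x=(t,1,\dots,1)$. Then (4) and (5) give
$$\operatorname{Vol}\big(\Pi_{G_0}(x)\setminus\Pi_G(x)\big)=O(t^{|E|+2})\qquad\text{as }t\to0. \tag{15}$$

We now find a region too large for (15). Let $A_0$ be the set of minimal elements of $L$, let $W=E\setminus\{j\}$, and let $0<t\le\delta:=1/(4n)$. Choose
$$y_1\in[t/2,t],\qquad y_w\in[0,\delta t]\ \ (w\in W),\qquad y_a\in[\delta,2\delta]\ \ (a\in A_0),$$
and choose $y_l\in[0,\delta/n]$ for all other $l<n$. Finally choose $y_n$ so that
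$$u_n-t/2<y_n+y(A_0)\le u_n-t/4 .$$
These points are nonnegative, and their volume is a positive constant times $t^{|W|+2}=t^{|E|+1}$. They violate the inequality of $\Pi_G(x)$ for the clique $A_0\cup\{1,n\}$.

It remains to check that they lie in $\Pi_{G_0}(x)$. The inequalities not involving $y_n$ hold because $y_1\le u_1$ and $y([n-1])\le\frac12<u_2$. If $A\cup\{n\}$ is an antichain of $P$ with $A\subseteq[n-1]$, then $1,j\notin A$, and it suffices to show that $y(A)\le y(A_0)+t/4$.

- If $A\supseteq A_0$, an element of $A\setminus A_0$ is neither in $L$ nor above an element of $L$. It is incomparable with $n$, so it lies above $1$ and belongs to $W$. Hence $y(A)\le y(A_0)+y(W)$.
- If $A$ omits an element of $A_0$, then $y(A)\le y(A_0)-\delta+y(W)+n(\delta/n)$.

Since $y(W)\le t/4$, the required bound holds in both cases. This contradicts (15). $\square$

## 6. Sections of order cones

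In the coordinates $f_j=y_1+\cdots+y_j$, the polytope $\Pi_n(x)$ is a section of an order cone [16, §4]. This suggests a second generalization. For a naturally labeled poset $P$ on $[n]$, let
$$\Omega_P(x):=\{f\in\mathbb R^n:\ 0\le f_j\le u_j,\ \ f_i\le f_j\text{ for }i\prec j\}.$$
A chain gives $\Pi_n(x)$. A *displacement* of $\Omega_P$ is a family
$$Z(x)=\{f\in\mathbb Z^n:\ s_j\le f_j\le u_j,\ \ f_i+r_{ij}\le f_j\text{ for }i\prec j\}$$
with fixed integers $s_j$ and $r_{ij}$. Shifts of the upper bounds can be absorbed by a translation. As before, a binomial displacement gives $\operatorname{Vol}\Omega_P(x)=\sum_{|k|=n}\#Z(k)\,x^k/k!$.

The labeling of $P$ is *nonseparating* if $i<l<j$ and $i\prec j$ imply that $i\prec l$ or $l\prec j$. A poset has a nonseparating natural labeling exactly when its dimension is at most two [6].

**Theorem 7.** *The family $\Omega_P$ has a binomial displacement if and only if the labeling of $P$ is nonseparating. In that case one may take $s_j=j$ and $r_{ij}=\#\{l\le j:\ l\succ i\}$.*

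The proof uses Lehmer codes. The "if" part is close to work of Björner and Wachs [3] and Denoncourt [5] on intervals in the weak order.

**Proof.** Let $\mathcal I_P(x)$ be the set of injective order-preserving maps $g:P\to\mathbb Z_{>0}$ with $g(j)\le u_j$. Classify such maps by the numbers $k_i$ of their values in $(u_{i-1},u_i]$. This shows that $\mathcal I_P$ is binomial, with $c_k$ the number of linear extensions $\pi:P\to[n]$ satisfying $\pi(j)\le k_1+\cdots+k_j$ for all $j$. The terms of highest degree in $\#\mathcal I_P(x)$ give $\operatorname{Vol}\Omega_P(x)$. So any binomial displacement has $\#Z(x)=\#\mathcal I_P(x)$.

Define the *code* $f$ of $g$ by
$$f_j=g(j)+\#\{i<j:\ g(i)>g(j)\}.$$
Then $f_j-j$ counts the positive integers below $g(j)$ that are not among $g(1),\dots,g(j-1)$. Thus $g(j)\mapsto f_j$ is an increasing bijection from the unused values in $[u_j]$ to the integers in $[j,u_j]$. In particular, the code determines $g$.

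Let $P'=P-n$ and $D=\{i:i\prec n\}$. For $g\in\mathcal I_{P'}(x')$ with code $f$, put
$$\nu_i(g)=\#\{l:\ i<l<n,\ g(l)>g(i)\},\qquad \rho_i=\#\{l<n:\ l\succ i\}.$$
The number $f_i+1+\nu_i(g)$ equals $n$ plus the number of unused values below $g(i)$. Hence the extensions of $g$ to $\mathcal I_P(x)$ correspond to the integers $f_n$ with
$$\lambda(g)\le f_n\le u_n,\qquad \lambda(g):=\max\Big(n,\ \max_{i\in D}\big(f_i+1+\nu_i(g)\big)\Big).$$
The inner maximum is attained at the $i\in D$ with $g(i)$ largest.

Suppose that the labeling is nonseparating. We always have $\nu_i(g)\ge\rho_i$. Equality holds for the $i\in D$ with $g(i)$ largest, because an element counted by $\nu_i(g)$ then lies outside $D$ and so must lie above $i$. Thus $1+\nu_i(g)$ may be replaced by $1+\rho_i=r_{in}$ in $\lambda(g)$. By induction the stated $Z(x)$ is the set of codes of $\mathcal I_P(x)$, and so it is binomial.

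Conversely, let $Z$ be any binomial displacement. We show by induction that $Z(x)$ is the set of codes and that the labeling is nonseparating. Apply Lemma 6 with
$$\phi(f)=\max\Big(s_n,\ \max_{i\in D}(f_i+r_{in})\Big).$$
The induction hypothesis then applies to $P'$.

A linear extension $\pi$ of $P'$ belongs to $\mathcal I_{P'}(n-1,0,\dots,0)$, and its code satisfies $f_i+1+\nu_i(\pi)=n$. So Lemma 6 gives $s_n\le n$ and $r_{in}\le1+\nu_i(\pi)$ for every $\pi$. Since $\nu_i(g)$ depends only on the relative order of the values of $g$, we get $\phi(f)\le\lambda(g)$ for every $g$. Hence $Z(x)$ contains all the codes, and by cardinality it contains nothing else. Taking $x_n$ large shows that $\phi(f)=\lambda(g)$ for every $g$.

Apply this to $g=t\pi$ with $t$ a large integer, so that $f_i=t\pi(i)+O(1)$. We obtain
$$r_{in}=1+\nu_i(\pi)\qquad\text{whenever $i$ is the last element of $D$ in }\pi. \tag{16}$$

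Now suppose that $i<l<n$ with $i\in D$, $l\notin D$ and $i\not\prec l$. For this $l$, choose $i$ as large as possible. Then $i$ is maximal in $D$. Indeed, let $i\prec i'\in D$. If $i'<l$, the choice of $i$ is contradicted. If $i'>l$, then $l\prec i'$ because $P'$ is nonseparating, which contradicts $l\notin D$.

Take a linear extension of $P'$ that begins with $D\setminus\{i\}$ followed by $i$. It has $\nu_i\ge\rho_i+1$, since $l$ comes after $i$. Take another in which only the elements above $i$ come after $i$. It has $\nu_i=\rho_i$. In both, $i$ is the last element of $D$, which contradicts (16). $\square$

**Note.** The converses in Theorems 1 and 7 use (3) for all $x\in\mathbb N^n$. We do not know whether the volume identity alone forces the same conclusions. We also have not classified the polytopes obtained by replacing the cliques of a graph with an arbitrary family of subsets.

## 7. Polytopes with the face structure of $\Pi_n(x)$

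The polytope $\Pi_n(x)$ is combinatorially equivalent to a product of simplices [16, §7]. This property alone yields a volume formula like Theorem 2(a), once cars are allowed to turn at random.

Let $S_1,\dots,S_m$ partition $J$ into nonempty sets, and put $d=|J|-m$. For $j\in J$ and $l\in[m]$, let $p_{jl}\ge0$ satisfy $\sum_l p_{jl}<1$. Define
$$\beta_j=e_i-\sum_l p_{jl}e_l\quad(j\in S_i),\qquad \Lambda(x)=\Big\{y\in\mathbb R^J_{\ge0}:\ \sum_j y_j\beta_j=x\Big\}.$$
Normalize volume so that $\operatorname{Vol}\Lambda(x)$ is the density of the image of Lebesgue measure on $\mathbb R^J_{\ge0}$ under $y\mapsto\sum y_j\beta_j$.

Given $b\in\mathbb N^J$, place $b_j$ cars on road $j$. Each moves independently to junction $l$ with probability $p_{jl}$, and otherwise leaves. Let $X_l(b)$ be the number of cars arriving at $l$.

**Theorem 8.** *Every polytope combinatorially equivalent to a product of simplices is affinely equivalent to some $\Lambda(x)$ with $x>0$. For all $x>0$,*
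$$\operatorname{Vol}\Lambda(x)=\sum_{|k|=d}\frac{x^k}{k!}\sum_{b\in\mathbb N^J}\mathbb P\big(k_i+X_i(b)=b(S_i)+|S_i|-1\text{ for all }i\big). \tag{17}$$

The normal form is closely related to hidden Minkowski matrices [13], and the integral below is a residue formula of the kind studied in [4]. Random parking rules for mixed Eulerian numbers appear in [14, 15].

**Proof.** Use the slacks of the facet inequalities to write the polytope as $\{y\ge0:\sum y_j\beta_j=x\}$ for some vectors $\beta_j,x\in\mathbb R^m$. Here $S_i$ indexes the facets coming from the $i$th simplex. The supports of the vertices are exactly the transversals of $S_1,\dots,S_m$.

No point of the polytope vanishes on all of $S_i$. By Farkas' lemma there is a functional $\ell_i$ with $\ell_i(x)=1$ and $\ell_i(\beta_j)\le0$ for $j\notin S_i$. For a transversal $(j_1,\dots,j_m)$, the matrix $M=(\ell_i(\beta_{j_l}))$ has nonpositive off-diagonal entries and sends a positive vector to $\mathbf 1$. Such a matrix has positive diagonal and a nonnegative inverse. In particular we may use the $\ell_i$ as coordinates.

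Since the polytope is bounded, some row vector $w$ has $w\cdot\beta_j>0$ for all $j$. Then $w=(wM)M^{-1}>0$. Rescale the coordinates so that $w=\mathbf 1$, and rescale each $y_j$ so that $\beta_j$ has $i$th coordinate $1$ for $j\in S_i$. This gives the required form.

Expanding geometric series on the unit torus shows that the right side of (17) equals
$$F_J(x)=\oint_{|w_i|=1}\frac{e^{x\cdot w}}{\prod_{j\in J}\beta_j\cdot w}\ \prod_{l=1}^m\frac{dw_l}{2\pi \sqrt{-1}}.$$
Let $V_J$ be the left side. We prove $V_J=F_J$ by induction on $d$. For $d=0$ both equal $1/\det(\mathrm{Id}-p)$, the right side by MacMahon's master theorem.

For $d>0$, differentiation in the direction $\beta_j$ takes $F_J$ to $F_{J\setminus\{j\}}$. In the sense of distributions it takes $V_J$ to $V_{J\setminus\{j\}}$. If the block $S_i$ containing $j$ has another element, these two derivatives agree for $x>0$ by induction. If $S_i=\{j\}$, both vanish for $x>0$: the new integrand is holomorphic in $|w_i|\le1$, and the new image measure is supported in $x_i\le0$.

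The $\beta_j$ span $\mathbb R^m$, so $V_J-F_J$ is constant on the open orthant. It is homogeneous of degree $d>0$, hence zero. $\square$
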